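\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{thmtools, thm-restate}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{$F$-rationality of Brill--Noether loci and $1$-generic determinantal rings}
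\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kempf, the variety $W_d$ of effective line bundles of degree $d$ on a curve has a rational resolution.
We show that it is $F$-rational, for every curve and in every positive characteristic.
The same holds for the locus of vector bundles with a section, and generalised theta divisors are strongly $F$-regular at stable bundles.
These varieties are locally defined by maximal minors of matrices with $1$-generic linear part.
We prove that the maximal minors of an arbitrary $1$-generic matrix define an $F$-rational ring in characteristic two, and in any characteristic when the matrix is sufficiently far from square.
For multiplication tables in a domain no restriction is needed.
For arbitrary $1$-generic matrices close to square the question remains open in odd characteristic.
\end{abstract}

\maketitle

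\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed field $k$.
For $0\leq d\leq g-1$ let $W_d\subset \Pic^d(C)$ be the variety of line bundles with a non-zero section.
Kempf showed in \cite{Ke} that $W_d$ is normal and Cohen--Macaulay and that the Abel map is a rational resolution.
Its tangent cone at $L$ is cut out by the maximal minors of the multiplication table
\[
H^0(L)\times H^0(\omega_C\otimes L^{-1})\longrightarrow H^0(\omega_C).
\]

In characteristic $p>0$ the counterpart of rational singularities is \emph{$F$-rationality}.
A fixed rational singularity of characteristic zero becomes $F$-rational modulo all large primes \cite{Hara,MS}.
For a given $p$, however, $F$-rationality is strictly stronger than the existence of a rational resolution, even for determinantal hypersurfaces, cf.\ Section \ref{subsec:fermat}.
So Kempf's theorem does not decide whether $W_d$ is $F$-rational.

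The question belongs to a more general one.
A \emph{pairing} is a bilinear map $\varphi\colon A\times B\to V$ of finite-dimensional vector spaces, where $m=\dim A$ and $n=\dim B$ satisfy $1\leq m\leq n$.
After a choice of bases it is an $m\times n$ matrix of linear forms in $\Sym V$.
We write $I_\varphi$ for its ideal of maximal minors and $R_\varphi=\Sym V/I_\varphi$.
The pairing is \emph{$1$-generic} if $\varphi(a,b)\neq 0$ whenever $a\neq0$ and $b\neq 0$.
One asks whether $R_\varphi$ is then $F$-rational.

Eisenbud \cite{Ei} proved that $R_\varphi$ is a Cohen--Macaulay domain, and Chau--Kummini \cite{CK} recently proved that it is normal with rational singularities.
The action of Frobenius has been studied for special matrices.
Conca--Mostafazadehfard--Singh--Varbaro \cite{CMSV} showed that Hankel determinantal rings are $F$-pure, and that they are $F$-rational when $p$ is at least the size of the minors; these rings are the tangent cones of $W_d$ for hyperelliptic curves.
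Theta divisors on abelian varieties in characteristic $p$ were studied by Hacon \cite{Ha}.
A preprint of Watson \cite{Wa} asserts that the irreducible ones are strongly $F$-regular, so we do not claim the case $d=g-1$ for smooth curves as new.
For vector bundles of higher rank, Casalaina-Martin--Teixidor i Bigas \cite{CT} extended Kempf's theorem in characteristic zero.

In Section \ref{sec:pairings} we reduce $F$-rationality of $R_\varphi$ to $F$-injectivity for $\varphi$ and its restrictions.
We then establish $F$-injectivity in two independent ways.
Section \ref{sec:triangular} deals with \emph{triangular} pairings, cf.\ Definition \ref{def:triangular}.
This class contains the multiplication table of any two finite-dimensional subspaces of a commutative $k$-algebra without zero divisors.

\begin{restatable}{theorem}{thmtriangular}
\label{thm:triangular}
Let $k$ have characteristic $p>0$ and let $\varphi$ be a triangular pairing.
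Then $I_\varphi$ has a squarefree initial ideal and $R_\varphi$ is $F$-rational.
If $m=n$, then $R_\varphi$ is strongly $F$-regular.
\end{restatable}

The initial ideal generalises the one found by Conca \cite{Co} for Hankel matrices, and the passage from it to $F$-injectivity is due to Conca--Herzog \cite{CH}.
Not every $1$-generic pairing is triangular.
In Section \ref{sec:collapsing} we therefore desingularise $\Spec R_\varphi$ by the collapsing of a vector bundle over $\PP^{m-1}$, as in \cite{Ke,CK}, and compute the trace of Frobenius on that bundle.

\begin{restatable}{theorem}{thmgeneric}
\label{thm:generic}
Let $k$ have characteristic $p>0$ and let $\varphi$ be a $1$-generic pairing such that
\[
n-m\geq (p-2)\left\lfloor \frac{m-1}{2}\right\rfloor .
\]
Then $R_\varphi$ is $F$-rational.
In particular, in characteristic two $R_\varphi$ is $F$-rational for every $1$-generic pairing.
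\end{restatable}

In Section \ref{sec:BN} we return to curves.
A family of vector bundles $\cE$ on $C\times U$, with $U$ a smooth variety, is called \emph{versal} if its Kodaira--Spencer map is surjective at every closed point of $U$.
We write $W(\cE)\subset U$ for the determinantal subscheme of those $u$ with $H^0(\cE_u)\neq 0$.

\begin{restatable}{theorem}{thmBN}
\label{thm:BN}
Let $C$ be an integral projective curve over an algebraically closed field of characteristic $p>0$, and let $\cE$ be a versal family of vector bundles on $C$ with Euler characteristic $\chi\leq 0$.
Then $W(\cE)$ is $F$-rational, and it is strongly $F$-regular if $\chi=0$.
In particular $W_d$ is $F$-rational for every $C$, every $p$ and every $0\leq d\leq g-1$.
\end{restatable}

This answers the question for Brill--Noether loci completely.
For arbitrary $1$-generic pairings our answer is incomplete: we do not know whether the inequality in Theorem \ref{thm:generic} can be dropped when $p$ is odd.
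Section \ref{sec:examples} contains examples and a description of the first open case.

\section{Determinantal rings of $1$-generic pairings}
\label{sec:pairings}

From now on $k$ is algebraically closed of characteristic $p>0$, and all rings are essentially of finite type over $k$.
For a Cohen--Macaulay domain $R$ we write $\omega_R$ for the canonical module and $\kappa\colon F_*\omega_R\to\omega_R$ for the trace of Frobenius.
The ring $R$ is $F$-injective if and only if $\kappa$ is surjective.
There is a smallest non-zero submodule $\tau_R\subset\omega_R$ with $\kappa(F_*\tau_R)\subset\tau_R$, and its formation commutes with localisation.
The ring $R$ is $F$-rational if and only if $\tau_R=\omega_R$, cf.\ \cite{Sm,BST}.
We also use the following standard facts.

\begin{itemize}
\item[(F1)] $F$-rationality passes to localisations. If $R$ is local, $u$ is a non-zero divisor in the maximal ideal and $R/uR$ is $F$-rational, then $R$ is $F$-rational \cite[Theorem 4.2]{HH}.
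\item[(F2)] A Gorenstein $F$-rational ring is strongly $F$-regular \cite{HH}.
\item[(F3)] $F$-rationality and $F$-injectivity descend along faithfully flat maps and pass to polynomial rings \cite{Ve,DM}.
\end{itemize}

Let $\varphi\colon A\times B\to V$ be a $1$-generic pairing. We set
\[
S=\Sym V,\qquad M=\dim V,\qquad c=n-m+1,\qquad r=M-n .
\]
By \cite{Ei} the ideal $I_\varphi$ is prime of height $c$.
Hence $R_\varphi$ is Cohen--Macaulay and is resolved by the Eagon--Northcott complex \cite{EN}, whose last term is $S(-n)^{\binom{n-1}{m-1}}$.
It follows that
\begin{equation}
\label{eq:omega}
\omega_{R_\varphi}=\Ext^c_S(R_\varphi,S(-M)) \text{ is minimally generated by } \tbinom{n-1}{m-1} \text{ elements of degree } r .
\end{equation}
If $m=1$, then $R_\varphi$ is a polynomial ring.
If $m\geq 2$, then $r>0$.
Indeed, $\varphi(a,-)$ is injective for all $a\neq 0$, and if $M=n$ its determinant would be a non-constant form on $A$ without non-trivial zeros.

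\begin{defn}
A \emph{corner} of $\varphi$ is its restriction to $A'\times B'$, where $A'\subset A$ and $B'\subset B$ are subspaces of the same codimension and $A'\neq 0$.
\end{defn}

Corners of $1$-generic pairings are $1$-generic, and $\varphi$ is a corner of itself.

\begin{thm}
\label{thm:reduction}
Let $\varphi$ be a $1$-generic pairing such that $R_\psi$ is $F$-injective for every corner $\psi$ of $\varphi$.
Then $R_\varphi$ is $F$-rational.
\end{thm}

The proof compares a local determinantal ring with its linear part.

\begin{lemma}
\label{lem:local}
Let $(T,\fn)$ be the local ring of a smooth variety at a closed point.
Let $\Psi$ be an $m\times n$ matrix with entries in $\fn$, and let $\varphi$ be its class modulo $\fn^2$, seen as a pairing with values in $V=\fn/\fn^2$.
If $\varphi$ is $1$-generic and $R_\varphi$ is $F$-rational, then $T/I_m(\Psi)$ is $F$-rational.
\end{lemma}

\begin{proof}
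Let $\cT$ be the localisation of $T[u,\fn u^{-1}]\subset T[u,u^{-1}]$ at the maximal ideal $(u,\fn u^{-1})$.
Then $\cT/u\cT$ is the localisation of $S=\Sym V$ at the origin, so $\cT$ is regular of dimension $M+1$.
The matrix $u^{-1}\Psi$ has entries in the maximal ideal of $\cT$ and reduces to $\varphi$ modulo $u$.
Put $Q=\cT/I_m(u^{-1}\Psi)$.
The ring $Q/uQ$ is the localisation of $R_\varphi$ at the origin and has dimension $M-c$.
Hence $\dim Q\leq M+1-c$.
A proper ideal of maximal minors has height at most $c$, and it is perfect if equality holds \cite{EN}.
So $Q$ is Cohen--Macaulay of dimension $M+1-c$, and $u$ is a non-zero divisor on it.
By (F1) the ring $Q$ is $F$-rational.

The ideal generated by $\fn u^{-1}$ is prime, contains $I_m(u^{-1}\Psi)$ and does not contain $u$.
The localisation of $Q$ at this prime is $(T/I_m(\Psi))[u]_{\fn[u]}$, which is faithfully flat over $T/I_m(\Psi)$.
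Now apply (F1) and (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
We use induction on $m$, the case $m=1$ being clear.
Replacing $V$ by the span of the values of $\varphi$ only removes polynomial variables from all the rings involved.
By (F3) we may therefore assume that these values span $V$.
Write $R=R_\varphi$.

Let $v\in V^*$ be a closed point of $\Spec R$ other than the origin.
The bilinear form $v\circ\varphi$ has rank $\rho$ with $1\leq\rho\leq m-1$.
Let $A'\subset A$ and $B'\subset B$ be its kernels, and choose bases which end with bases of $A'$ and $B'$.
The matrix of $\varphi$ becomes
\[
\begin{pmatrix} \Phi_{11}&\Phi_{12}\\ \Phi_{21}&\Phi_{22}\end{pmatrix},
\]
where $\Phi_{11}$ has size $\rho$ and is invertible at $v$, and the other three blocks vanish at $v$.
In the local ring of $V^*$ at $v$, the ideal $I_\varphi$ is generated by the maximal minors of
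$\Phi_{22}-\Phi_{21}\Phi_{11}^{-1}\Phi_{12}$.
The linear part of this matrix is $\Phi_{22}$, which is the corner of $\varphi$ on $A'\times B'$.
By induction and Lemma \ref{lem:local}, $R$ is $F$-rational at $v$.

Thus $N=\omega_R/\tau_R$ has finite length.
It is graded, because $\tau_R$ is preserved by the scaling action of $k^*$.
By \eqref{eq:omega} it lives in positive degrees.
We finish with the argument of Fedder--Watanabe \cite{FW}.
Since $R$ is $F$-injective, $\kappa$ induces surjections $N_{pi}\to N_i$ for all $i$.
If $N\neq0$, this is absurd for the largest $i$ with $N_i\neq 0$.
\end{proof}

\section{Triangular pairings}
\label{sec:triangular}

\subsection{Definition and valuations}

\begin{defn}
\label{def:triangular}
A pairing $\varphi$ is \emph{triangular} if there are bases $(a_i)$ of $A$, $(b_j)$ of $B$ and $(z_l)$ of $V$, and a function $\nu(i,j)$ which is strictly increasing in $i$ and in $j$, such that for all $i,j$
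\[
\varphi(a_i,b_j)\in k^* z_{\nu(i,j)}+\sum_{l>\nu(i,j)}kz_l .
\]
\end{defn}

For $M=m+n-1$ these are the non-degenerate triangulable matrices of boundary format of Ancona--Ottaviani \cite{AO}.

\begin{lemma}
\label{lem:hereditary}
A triangular pairing is $1$-generic.
It remains triangular if $A$ and $B$ are replaced by subspaces, or if $V$ is replaced by a larger space.
\end{lemma}

\begin{proof}
Let $a_i$ and $b_j$ be the first basis vectors which occur in non-zero vectors $a$ and $b$.
By monotonicity of $\nu$, the vector $z_{\nu(i,j)}$ occurs in $\varphi(a,b)$ and no earlier basis vector does.
This proves the first claim.
It also proves the claim on subspaces, if we choose bases in echelon form.
For a larger space, append further vectors to the basis $(z_l)$.
\end{proof}

By a \emph{valuation} on a finite-dimensional vector space we mean a map $\val$ from its non-zero vectors to a totally ordered set, with the following property.
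There is a basis with pairwise distinct values, and the value of any vector is the least value of a basis vector occurring in it.
For example, take a finite-dimensional space of formal series whose monomials are well-ordered.
By Gaussian elimination, the least monomial is a valuation.

\begin{lemma}
\label{lem:valuation}
Suppose $A$, $B$ and $V$ carry valuations, and that for $a\neq0$ and $b\neq0$ we have $\varphi(a,b)\neq 0$ and
$\val\varphi(a,b)=\mu(\val a,\val b)$, where $\mu$ is strictly increasing in each argument.
Then $\varphi$ is triangular.
\end{lemma}

\begin{proof}
Order the three distinguished bases by increasing value, and define $\nu(i,j)$ by $\val z_{\nu(i,j)}=\mu(\val a_i,\val b_j)$.
\end{proof}

\begin{cor}
\label{cor:domain}
Let $A$ and $B$ be finite-dimensional subspaces of a commutative $k$-algebra without zero divisors.
Then the multiplication $A\times B\to AB$ is triangular.
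\end{cor}

\begin{proof}
The subalgebra generated by $A$ and $B$ embeds in its completion at a smooth closed point, which is a power series ring.
Order the monomials first by degree and then lexicographically.
The least monomial of a product is the product of the least monomials, so Lemma \ref{lem:valuation} applies.
\end{proof}

\subsection{The initial ideal}

Let $\varphi$ be triangular and fix bases as in Definition \ref{def:triangular}.
We give $S=k[z_1,\dots,z_M]$ the lexicographic order with $z_1>\dots>z_M$.

\begin{prp}
\label{prp:groebner}
The initial ideal of $I_\varphi$ is generated by the squarefree monomials
\begin{equation}
\label{eq:monomials}
z_{\nu(1,j_1)}z_{\nu(2,j_2)}\cdots z_{\nu(m,j_m)},\qquad 1\leq j_1<\dots<j_m\leq n,
\end{equation}
and $S/\ini(I_\varphi)$ is Cohen--Macaulay.
\end{prp}

\begin{proof}
Let $L$ be the ideal generated by the monomials \eqref{eq:monomials}.
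They are squarefree because $\nu(1,j_1)<\dots<\nu(m,j_m)$.
Consider the submatrix with columns $j_1,\dots,j_m$.
The largest variable in it is $z_{\nu(1,j_1)}$, and it occurs only in the top left entry.
Expanding along the first row and using induction on $m$, we see that \eqref{eq:monomials} is the leading monomial of the determinant.
Hence $L\subset\ini(I_\varphi)$.

Next we show that $L$ has height at least $c$.
Let $\Xi$ be a set of at most $n-m$ indices.
We walk through the matrix, starting at $(1,1)$.
If $\nu(i,j)\in\Xi$ we move to $(i,j+1)$.
Otherwise we set $j_i=j$ and move to $(i+1,j+1)$, stopping once $j_m$ is defined.
The function $\nu$ increases strictly along the walk, so there are at most $n-m$ moves of the first kind.
Therefore $j\leq i+n-m\leq n$ throughout, and we obtain a monomial \eqref{eq:monomials} involving no $z_l$ with $l\in\Xi$.
So $L$ is not contained in any ideal generated by $n-m$ variables.

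Let $Y=(y_{ij})$ be a generic $m\times n$ matrix, and let $\widetilde L\subset k[Y]$ be generated by the main diagonal terms of its maximal minors.
Then $\widetilde L$ is an initial ideal of $I_m(Y)$ \cite{St}, and both ideals are Cohen--Macaulay of height $c$ \cite{HT}.
So $S[Y]/(\widetilde L)$ and $S[Y]/I_m(Y)$ are Cohen--Macaulay rings of dimension $mn+M-c$ with the same Hilbert series.
Dividing the first by the $mn$ linear forms $y_{ij}-z_{\nu(i,j)}$ gives $S/L$.
Dividing the second by the $mn$ linear forms $y_{ij}-\varphi(a_i,b_j)$ gives $R_\varphi$.
Both quotients have dimension at most $M-c$, so both sequences of linear forms are regular.
Thus $S/L$ is Cohen--Macaulay and has the same Hilbert series as $R_\varphi$.
This forces $L=\ini(I_\varphi)$.
\end{proof}

\thmtriangular*

\begin{proof}
By Proposition \ref{prp:groebner} the ring $S/\ini(I_\varphi)$ is a Cohen--Macaulay Stanley--Reisner ring.
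It is therefore $F$-pure, and so $F$-injective.
If the quotient by an initial ideal is Cohen--Macaulay and $F$-injective, then so is the quotient by the ideal itself \cite[Section 2]{CH}, see also \cite{KV}.
Hence $R_\varphi$ is $F$-injective.
By Lemma \ref{lem:hereditary} this applies to every corner of $\varphi$, and Theorem \ref{thm:reduction} shows that $R_\varphi$ is $F$-rational.
For $m=n$ it is a hypersurface, so (F2) gives the last statement.
\end{proof}

\section{The trace of Frobenius on the collapsing}
\label{sec:collapsing}

\subsection{The collapsing map}

Let $\varphi$ be $1$-generic with $m\geq2$, and write $R=R_\varphi$.
Let $\PP$ be the projective space of lines in $A$.
The $1$-genericity of $\varphi$ says that the sequence
\[
0\longrightarrow B\otimes\cO_\PP(-1)\longrightarrow V\otimes\cO_\PP\longrightarrow E\longrightarrow 0
\]
defines a vector bundle $E$ of rank $r$, with $\det E\cong\cO_\PP(n)$.
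Consider the smooth variety
\[
Z=\Spec_\PP\Sym E=\{([a],v)\in\PP\times V^*\mid v(\varphi(a,B))=0\}
\]
and its collapsing map $\pi\colon Z\to\Spec R$, given by $([a],v)\mapsto v$.
It is projective and surjective, its fibres are linear spaces, and both varieties have dimension $M-c$.
So $v\circ\varphi$ has rank $m-1$ for general $v\in\Spec R$.
Over this locus $\pi$ is an isomorphism, hence $\pi$ is birational.

We have
\[
H^0(Z,\omega_Z)=\bigoplus_{j\geq0}H^0(\PP,\Sym^jE\otimes\det E\otimes\omega_\PP),
\]
where the $j$-th summand has degree $r+j$.
The lowest summand is
\[
G:=H^0(\PP,\det E\otimes\omega_\PP)\cong H^0(\PP,\cO_\PP(n-m)).
\]
The Grothendieck trace $\Tr\colon H^0(Z,\omega_Z)\to\omega_R$ is injective and preserves degrees.
It intertwines the Cartier operator $\kappa_Z$ on top differential forms with $\kappa$, cf.\ \cite{BST}.

\begin{lemma}
\label{lem:generators}
If the image of $\kappa_Z$ on $H^0(Z,\omega_Z)$ contains $G$, then $R$ is $F$-injective.
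\end{lemma}

\begin{proof}
We have $\dim G=\binom{n-1}{m-1}$.
By \eqref{eq:omega}, $\Tr(G)$ is the whole degree $r$ part of $\omega_R$, and it generates $\omega_R$.
The image of $\kappa$ is an $R$-submodule which contains $\Tr(G)$.
\end{proof}

\subsection{Truncated symmetric powers}

For a vector space or vector bundle $H$, let $\mathrm{T}(H)=\bigoplus_j \mathrm{T}^j(H)$ be the quotient of $\Sym H$ by the ideal generated by the $p$-th powers of all sections of $H$.
Put $e=r(p-1)$.
If $s_1,\dots,s_r$ is a local frame of $E$, then $\mathrm{T}^e(E)$ is freely generated by $(s_1\cdots s_r)^{p-1}$.
Sending this element to $(s_1\wedge\dots\wedge s_r)^{\otimes(p-1)}$ does not depend on the frame.
So we get an isomorphism $\mathrm{T}^e(E)\cong(\det E)^{p-1}$ and a surjection
\[
\theta\colon \mathrm{T}^e(V)\otimes\cO_\PP\longrightarrow(\det E)^{p-1}.
\]
We write $\kappa_\PP\colon H^0(\PP,(\det E)^p\otimes\omega_\PP)\to G$ for the map induced by the Cartier operator of $\PP$.
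It is surjective, since projective space is Frobenius split \cite{BK}.

\begin{lemma}
\label{lem:cartier}
For $f\in\Sym^eV$ and $\gamma\in G$ we have $\kappa_Z(f\gamma)=\kappa_\PP(\theta(f)\gamma)$.
\end{lemma}

\begin{proof}
Over an open subset of $\PP$ choose a frame $s_1,\dots,s_r$ of $E$.
Then the $s_i$ are fibre coordinates on $Z$.
We write $\gamma=ds_1\wedge\dots\wedge ds_r\wedge\alpha$ with $\alpha$ a top form on the base, and $f=\sum_{|t|=e}f_t\,s^t$ with functions $f_t$ on the base.
The Cartier operator kills $f_ts^t\gamma$ unless $t_i\equiv -1\pmod p$ for all $i$.
As $|t|=r(p-1)$, only $t_0=(p-1,\dots,p-1)$ remains.
Therefore
\[
\kappa_Z(f\gamma)=ds_1\wedge\dots\wedge ds_r\wedge\kappa_\PP(f_{t_0}\alpha).
\]
In the given frame $\theta(f)$ is $f_{t_0}$, which proves the formula.
\end{proof}

\begin{prp}
\label{prp:surjective}
If $s\geq(p-2)\lfloor(m-1)/2\rfloor$, then $\theta$ induces a surjection
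\[
\mathrm{T}^e(V)\otimes H^0(\PP,\cO_\PP(s))\longrightarrow H^0(\PP,(\det E)^{p-1}(s)).
\]
\end{prp}

\begin{proof}
We use Tate's resolution \cite{Ta}.
Let $\Lambda=\mathrm{T}(V)\otimes\cO_\PP$.
A basis of $B$ gives sections $\beta_1,\dots,\beta_n$ of $V\otimes\cO_\PP(1)\subset\Lambda(1)$, and they satisfy $\beta_j^p=0$.
For each $j$ we have a complex of $\Lambda$-modules
\[
K_j\colon\quad\cdots\xrightarrow{\ \beta_j^{p-1}\ }\Lambda(-p-1)\xrightarrow{\ \beta_j\ }\Lambda(-p)\xrightarrow{\ \beta_j^{p-1}\ }\Lambda(-1)\xrightarrow{\ \beta_j\ }\Lambda ,
\]
where the brackets denote twists by line bundles on $\PP$.
Its term in position $q$ is $\Lambda(-t)$ with $t=q+(p-2)\lfloor q/2\rfloor$.

Locally on $\PP$ the $\beta_j$ are part of a frame of $V\otimes\cO_\PP$.
So locally $\Lambda$ is free over $\bigotimes_j\cO_\PP[\beta_j]/(\beta_j^p)$, and $K_1\otimes_\Lambda\dots\otimes_\Lambda K_n$ is a resolution of $\Lambda/(\beta_1,\dots,\beta_n)=\mathrm{T}(E)$.
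It is also graded by the degree in $V$.
Its part of degree $e$ is an exact sequence
\[
\cdots\longrightarrow\cR_2\longrightarrow\cR_1\longrightarrow \mathrm{T}^e(V)\otimes\cO_\PP\xrightarrow{\ \theta\ }(\det E)^{p-1}\longrightarrow0,
\]
in which $\cR_q$ is a direct sum of line bundles $\cO_\PP(-t)$ with $t\leq q+(p-2)\lfloor q/2\rfloor$.

It suffices to show that $H^q(\PP,\cR_q(s))=0$ for all $q\geq1$.
This is automatic for $q\neq m-1$.
For $q=m-1$, the hypothesis shows that every summand of $\cR_q(s)$ has degree at least $-(m-1)$.
Such line bundles on $\PP^{m-1}$ have no top cohomology.
\end{proof}

\thmgeneric*

\begin{proof}
Assume $m\geq2$.
Proposition \ref{prp:surjective} with $s=n-m$ shows that the sections $\theta(f)\gamma$, for $f\in\Sym^eV$ and $\gamma\in G$, span $H^0(\PP,(\det E)^p\otimes\omega_\PP)$.
Since $\kappa_\PP$ is surjective, Lemma \ref{lem:cartier} shows that the image of $\kappa_Z$ contains $G$.
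So $R_\varphi$ is $F$-injective by Lemma \ref{lem:generators}.

Passing to a corner keeps $n-m$ fixed and does not increase $m$.
Hence every corner satisfies the hypothesis, and its ring is $F$-injective as well.
Now apply Theorem \ref{thm:reduction}.
\end{proof}

\section{Brill--Noether loci}
\label{sec:BN}

Let $C$ be an integral projective curve of arithmetic genus $g$, with dualising sheaf $\omega_C$.
Let $\cE$ be a family of vector bundles on $C$, parametrised by a smooth variety $U$, with Euler characteristic $\chi\leq0$.
Locally on $U$ the cohomology of $\cE$ is computed by a map $\cO_U^{\,a}\to\cO_U^{\,a-\chi}$.
The subscheme $W(\cE)$ is defined by the $a\times a$ minors of this map; this is a Fitting ideal, so it does not depend on the choice.

Let $u\in W(\cE)$ be a closed point and put $H=\cE_u$.
Over the local ring $(T,\fn)$ of $U$ at $u$ we may choose the map minimal.
It is then given by a matrix $\Psi$ with entries in $\fn$, of size $h^0(H)\times h^1(H)$.
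The derivative of $\Psi$ along a tangent vector is the cup product $H^0(H)\to H^1(H)$ with the Kodaira--Spencer class of that vector, cf.\ \cite{Ke}, \cite[Chapter IV]{ACGH}, \cite{CT}.
By Serre duality, the linear part of $\Psi$ is therefore the Petri pairing
\[
\varphi_H\colon H^0(H)\times H^0(H^\vee\otimes\omega_C)\longrightarrow H^0(H\otimes H^\vee\otimes\omega_C),\qquad(\sigma,\sigma')\mapsto\sigma\otimes\sigma',
\]
followed by the transpose $H^0(H\otimes H^\vee\otimes\omega_C)\to\fn/\fn^2$ of the Kodaira--Spencer map.

\begin{lemma}
\label{lem:petri}
The pairing $\varphi_H$ is triangular.
\end{lemma}

\begin{proof}
Choose a smooth point of $C$ with local parameter $t$, a local frame $(e_i)$ of $H$ and a local frame $(\epsilon_j)$ of $H^\vee\otimes\omega_C$.
The three sheaves in the Petri pairing are torsion-free and $C$ is integral.
So their global sections are determined by their expansions at the point.
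These are series in the monomials $t^ae_i$, $t^b\epsilon_j$ and $t^le_i\otimes\epsilon_j$ respectively.
We order the monomials lexicographically by $(a,i)$, $(b,j)$ and $(l,i,j)$, and take least monomials as valuations.
The map
\[
\mu\big((a,i),(b,j)\big)=(a+b,i,j)
\]
is strictly increasing in each argument.
Consequently the least monomial of $\sigma\otimes\sigma'$ is the product of the least monomials of $\sigma$ and $\sigma'$, and Lemma \ref{lem:valuation} applies.
\end{proof}

\thmBN*

\begin{proof}
It is enough to consider a closed point $u$ of $W(\cE)$.
There $1\leq h^0(H)\leq h^1(H)$.
Since $\cE$ is versal, the transpose of the Kodaira--Spencer map is injective.
By Lemmas \ref{lem:petri} and \ref{lem:hereditary} the linear part of $\Psi$ is triangular.
Theorem \ref{thm:triangular} and Lemma \ref{lem:local} show that the local ring of $W(\cE)$ at $u$ is $F$-rational.
If $\chi=0$ it is a hypersurface, hence strongly $F$-regular by (F2).
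For the last statement take a Poincar\'e bundle on $C\times\Pic^d(C)$.
It is versal, and $\chi=d+1-g\leq0$.
\end{proof}

\begin{cor}
Let $C$ be smooth of genus $g\geq2$ and let $d\leq\rho(g-1)$.
In the moduli space of stable bundles of rank $\rho$ and degree $d$, the locus of bundles with a non-zero section is $F$-rational.
For $d=\rho(g-1)$ this locus, the generalised theta divisor, is strongly $F$-regular.
\end{cor}

\begin{proof}
The moduli space is smooth, and \'etale locally it carries a universal family, which is versal.
So the first claim follows from Theorem \ref{thm:BN} and (F3), and the second from (F2).
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Hankel and catalecticant matrices}

Let $A$, $B$ and $V$ be the spaces of forms of degrees $\alpha$, $\beta$ and $\alpha+\beta$ in any number of variables, where $\alpha\leq\beta$.
The multiplication table is the catalecticant matrix.
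By Corollary \ref{cor:domain} and Theorem \ref{thm:triangular}, its maximal minors define an $F$-rational ring for every $p$.
For binary forms this is the Hankel case, without the bound on $p$ from \cite{CMSV}.

Let $C$ be a smooth plane sextic, so $g=10$.
The Petri pairing at $\cO_C(1)\in W_6$ is the multiplication of ternary linear forms with ternary quadrics.
This is a $3\times6$ catalecticant matrix in ten variables.
Theorem \ref{thm:generic} applies to it only for $p\leq5$, while Theorem \ref{thm:triangular} applies for all $p$.

\subsection{A pairing which is not triangular}

Let $\varphi$ be triangular, and let $v\in V^*$ be the vector of the dual basis corresponding to $z_{\nu(1,1)}$.
Then $v\circ\varphi$ has rank one.
Now take a general $3\times4$ matrix of linear forms in six variables.
It is $1$-generic because $6\geq3+4-1$.
The matrices of rank at most one form a cone of dimension $6$ in a space of dimension $12$, and a general six-dimensional subspace meets this cone only in the origin.
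So the pairing is not triangular.
Theorem \ref{thm:generic} covers every $1$-generic pairing of this size for $p=2$ and $p=3$.

\subsection{The Fermat cubic}
\label{subsec:fermat}

Let $p=2$ and $f=z_1^3+z_2^3+z_3^3+z_4^3$.
This polynomial defines a smooth cubic surface, so it is the determinant of a $3\times3$ matrix of linear forms \cite{Be}.
Blowing up the vertex of the cone $f=0$ gives a rational resolution.
But $f\in(z_1^2,\dots,z_4^2)$, so by Fedder's criterion \cite{Fe} the cone is not $F$-injective.
Hence $1$-genericity in Theorem \ref{thm:generic} cannot be replaced by the existence of a rational resolution.

\subsection{The remaining cases}

Let $\varphi$ be a $1$-generic $3\times3$ pairing whose values span $V$, and let $p$ be arbitrary.
The kernel of $A\otimes B\to V$ contains no tensor of rank one, so $\dim V\geq5$.
The subspace $V^*$ of the $3\times3$ matrices therefore contains a matrix of rank one.
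In suitable bases $z_1$ then occurs only in the top left entry, and $\det\varphi=z_1h+h'$, where $h$ and $h'$ do not involve $z_1$.
Here $h$ is the determinant of a $2\times2$ corner.

Let $\fm$ be the irrelevant ideal of $S$.
Theorem \ref{thm:generic} and Fedder's criterion give $h^{p-1}\notin\fm^{[p]}$.
Looking at the coefficient of $z_1^{p-1}$, we get $(\det\varphi)^{p-1}\notin\fm^{[p]}$.
So $R_\varphi$ is $F$-injective.
The proper corners are covered by Theorem \ref{thm:generic}, so $R_\varphi$ is $F$-rational by Theorem \ref{thm:reduction}.

The smallest case which our results leave open is thus that of non-triangular $3\times4$ pairings with $p\geq5$.
A positive answer in general would follow if Proposition \ref{prp:surjective} held for $s=n-m$ without a lower bound.
We have neither a proof of this nor a counterexample.

\end{document}
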